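\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}

\begin{document}

\title[Quasicrystal Operators With Cantorval Spectrum]{Multidimensional Quasicrystal Schr\"odinger Operators With Cantorval Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider separable Schr\"odinger operators on $\Z^d$ built from one-dimensional Fibonacci Hamiltonians and show that the spectrum can be a Cantorval: it is the closure of its interior, and yet gaps accumulate at every gap edge. For each $d \ge 3$, and in particular for the cubic Fibonacci Hamiltonian, this holds for almost all coupling constants in a suitable open set. In two dimensions we obtain the same conclusion when one factor is a Fibonacci Hamiltonian and the other has frequency $[0;a,a,\ldots]$ with $a \ge 3$. The proofs combine a factor whose Fricke-Vogt invariant is close to zero with factors whose invariant is large. The two-dimensional case with two Fibonacci factors remains open.
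\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Separable operators are among the few quasicrystal models in more than one dimension whose spectra have been analyzed rigorously; see the survey \cite{DEG}. One places a one-dimensional operator in each coordinate direction, and the spectrum is the arithmetic sum of the one-dimensional spectra. The summands are Cantor sets of zero Lebesgue measure, but this says little about the topology of their sum.

The standard examples are the square and cubic Fibonacci Hamiltonians, which were studied numerically by Even-Dar Mandel and Lifshitz \cite{EL}. Their spectrum is an interval when all coupling constants are small \cite{DG}, and it is a Cantor set when all of them are large \cite{DEGT}. In between one expects a Cantorval, a set in which intervals are dense but no interval is adjacent to a gap. Sets of this kind are known to arise as sums of Cantor sets \cite{MO, MMR} and as windows of substitution tilings \cite{BGM}. Damanik, Embree, and Gorodetski raised the problem of finding them as spectra in their discussion of the square and cubic models \cite[Section~8]{DEG}. For the square model it is stated as \cite[Problem~8.7]{DEG} and, with two independent coupling constants, as a conjecture in \cite{A}. The closest results are those of \cite{FTY, DFG21} on Jacobi and continuum analogues, whose spectra contain an interval in one energy region and are Cantor sets in another. We are not aware of any ergodic Schr\"odinger operator whose spectrum has been shown to be a Cantorval.

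Our first goal is to produce such operators. We prove that in every dimension $d \ge 3$, the spectrum of the separable Fibonacci Hamiltonian is a Cantorval for almost every vector of coupling constants in an open set (Theorem~\ref{t.main}). In dimension two we prove the same for a Fibonacci factor combined with a Sturmian factor of frequency $[0;a,a,\ldots]$, $a \ge 3$ (Theorem~\ref{t.plane}). Thus Cantorval spectrum occurs in every dimension $d \ge 2$. We do not settle the conjecture for two Fibonacci factors, and our coupling constants are far from equal.

Our construction has a parallel in the work of Damanik, Fillman, and Gorodetski \cite{DFG14}. They showed that the local size of a Fibonacci spectrum is dictated by the Fricke-Vogt invariant, regarded as a variable quantity. Near a zero of the invariant one sees a pseudo band, that is, a Cantor set that is hard to tell from an interval, while large values give very sparse sets. We put two analogous regimes, weak and strong coupling, into different coordinate directions. The small gaps of the weakly coupled factor then survive near every edge of the sum. Elsewhere they are covered, provided that the large invariants are chosen at random.

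Our second goal is a criterion for interior points that applies in this situation. The gap lemma of Newhouse suffices for our two-dimensional examples, because there the sparse factor is much thinner at its edges than in its bulk. A difference between two kinds of thickness is also the source of the Cantorvals in \cite{MMR}. The strongly coupled Fibonacci spectrum has no such feature. The theorem of Moreira and Yoccoz \cite{MY}, which relies on arbitrary smooth perturbations of the Cantor sets, is not available either. We use a parameter exclusion instead. It is in the spirit of the Erd\H{o}s-Kahane argument and of the work of Peres and Schlag \cite{PS1}, and its final recursion is modeled on \cite{PS2}. The criterion for interior points in \cite{PS1} requires total dimension larger than two, whereas our total dimension is barely larger than one.

\bigskip

Section~\ref{sec:2} contains definitions and elementary facts about Cantor sets. In Section~\ref{sec:3} we prove the criterion for interior points, and in Section~\ref{sec:4} we give a criterion for the accumulation of gaps. These three sections involve no operators. Section~\ref{sec:5} describes the one-dimensional spectra when the invariant is large. The main theorems are stated and proved in Section~\ref{sec:6}.

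\section{Cantor Sets, Thickness, and Cantorvals}\label{sec:2}

In this section we fix terminology and record what we need about thickness; a general reference is \cite[Chapter~4]{PT}.

Let $K \subset \R$ be compact and non-empty. Its \emph{gaps} are the components of $\R \setminus K$. A point $e \in K$ is a \emph{left edge} if $(e-h,e) \cap K = \emptyset$ for some $h > 0$. \emph{Right edges} are defined symmetrically. There are only countably many edges.

\begin{defi}
A non-empty compact set $S \subset \R$ is a Cantorval if it is the closure of its interior and every neighborhood of every edge of $S$ meets infinitely many gaps.
\end{defi}

These are the M-Cantorvals of \cite{MO}. No connected component of such a set is isolated, and hence there is a continuum of components.

A \emph{presentation} of a Cantor set $K$ is an enumeration $U_1, U_2, \ldots$ of its bounded gaps. Delete $U_1, \ldots, U_n$ from the convex hull of $K$. The two remaining components adjacent to $U_n$ are the \emph{bridges} of $U_n$. We call $K$ \emph{$\tau$-thick} if, in some presentation, the bridges of every bounded gap $U$ have length at least $\tau|U|$.

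\begin{lemma}\label{l.thick}
Let $K$ be a $\tau$-thick Cantor set.
\begin{itemize}
\item[{\rm (a)}] Every open set that meets $K$ contains a $\tau$-thick Cantor subset of $K$.
\item[{\rm (b)}] For small $r$, deleting the gaps of length at least $r$ from $\R$ leaves finitely many intervals, each of length at least $\tau r$.
\item[{\rm (c)}] If $K'$ is $\tau'$-thick and $\tau\tau' > 1$, then $K + K'$ has non-empty interior.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), intersect $K$ with a small bridge. In (b), each remaining interval contains a bridge of the deleted bounded gap adjacent to it that comes last in the presentation. For (c), there is a non-empty open set of $t$ for which the hulls of $K$ and $t - K'$ overlap and neither contains the other. The gap lemma \cite[Section~4.2]{PT} gives $K \cap (t - K') \ne \emptyset$ for these $t$.
\end{proof}

We call $K$ \emph{$\kappa$-porous} if every bounded interval $J$ contains an open interval of length $\kappa|J|$ that is disjoint from $K$.

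\begin{lemma}\label{l.porous}
If, in some presentation, the bridges of every bounded gap $U$ have length at most $\theta|U|$, then $K$ is $(3+6\theta)^{-1}$-porous.
\end{lemma}

\begin{proof}
Let $J'$ be the middle third of $J$. If $J'$ is not contained in the hull of $K$, use one of the outer thirds. Otherwise let $U$ be the first gap that meets $J'$. Then $U$ and its bridges cover $J'$, so $|J'| \le (1+2\theta)|U|$. Since $|U \cap J| \ge \min(|U|,|J'|)$, the claim follows.
\end{proof}

\section{Existence of Interior Points}\label{sec:3}

In this section we show that the sum of one thick Cantor set and two thin ones, each depending on its own parameter, typically contains an interval.

Let $\Omega = \{0,1\}^{\{0,1,2,\ldots\}}$, let $\mu$ be the $(\frac12,\frac12)$ Bernoulli measure on $\Omega$, and let $\nu = \mu \times \mu$. We write $[w]$ for the cylinder determined by a finite word $w$.

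\begin{defi}\label{d.family}
Let $P$ be a compact interval. Real functions $y_\omega \in C^1(P)$, $\omega \in \Omega$, form an $(\varepsilon,M)$-family if there are positive functions $V_w \in C^1(P)$, indexed by the finite words, such that the following hold on $P$.
\begin{itemize}
\item[{\rm (i)}] $V_{w0}/V_w$ and $V_{w1}/V_w$ lie in $[\varepsilon/M, M\varepsilon]$.
\item[{\rm (ii)}] $\sup_w (1+|w|)^{-1} \|(\log V_w)'\|_\infty < \infty$.
\item[{\rm (iii)}] If $w$ is the longest common prefix of $\omega \ne \tilde\omega$, then
$$
|y_\omega - y_{\tilde\omega}| \le M V_w \quad \text{and} \quad V_w/M \le |y_\omega' - y_{\tilde\omega}'| \le M V_w.
$$
\end{itemize}
\end{defi}

\begin{theorem}\label{t.interior}
Given $M \ge 1$, the following holds for all sufficiently small $\delta > 0$. Let $K$ be a $(M\delta^9)^{-1}$-thick Cantor set, let $\{y_\omega\}$ be a $(\delta^{10},M)$-family over $P$, and let $\{z_\sigma\}$ be a $(\delta^{30},M)$-family over $Q$. Then for almost every $(p,q) \in P \times Q$, the set
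$$
K + \{ y_\omega(p) : \omega \in \Omega \} + \{ z_\sigma(q) : \sigma \in \Omega \}
$$
has non-empty interior.
\end{theorem}

The relevant property of the exponents is $\frac{9}{10} + \frac{9}{30} > 1$. Between the scales $1$ and $r = \delta^T$, the two families branch about $T/10$ and $T/30$ times. Each branch falls into the gaps of size $r$ with probability about $\delta^9$, and different branches are governed by different digits of the parameters. The probability that most of them do so is therefore much smaller than $r$, which allows a union bound over all positions.

We set
$$
\eta = M\delta^9, \qquad \beta = \delta^{1/10}, \qquad L = 2^k \in [\delta^{-31}, 2\delta^{-31}), \quad k \in \Z.
$$
In this section $C$ denotes constants that depend only on $M$. The scale $r = \delta^T$ is taken small in terms of $\delta$, $K$, and the families. Let $\E_r$ be the set of endpoints of the gaps of $K$ of length at least $r$. By Lemma~\ref{l.thick}(b),
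\begin{equation}\label{e.sparse}
\text{an interval of length less than $r/\eta$ contains at most two points of $\E_r$.}
\end{equation}

We first treat one family at a time. Let $\{y_\omega\}$ be an $(\varepsilon,M)$-family over $P$ with $\varepsilon \in \{\delta^{10},\delta^{30}\}$, and let $n = \lfloor 0.99 \log r/\log \varepsilon \rfloor$. Denote by $\Omega_j(\omega)$ the cylinder of those $\tilde\omega$ whose longest common prefix with $\omega$ has length $j$. Given $x \in \R$ and $\omega \in \Omega$, put
$$
\xi_{\tilde\omega}(p) = x + y_\omega(p) - y_{\tilde\omega}(p).
$$
We say that the level $j \in \{0,\ldots,n-1\}$ is \emph{resonant} for $(x,\omega,p)$ if
\begin{multline*}
\mu \{ \tilde\omega \in \Omega_j(\omega) : \dist(\xi_{\tilde\omega}(p), \E_r) \le 3r \} \\
> \beta \, \mu \{ \tilde\omega \in \Omega_j(\omega) : \dist(\xi_{\tilde\omega}(p), K) \le Lr/2 \}.
\end{multline*}
The triple $(x,\omega,p)$ is \emph{$r$-bad} if at least $0.95n$ levels are resonant.

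\begin{lemma}\label{l.oneparameter}
For small $r$ and all $x$ and $\omega$, the set of $p$ for which $(x,\omega,p)$ is $r$-bad has measure at most $2^n \delta^{8.36 n} |P|$.
\end{lemma}

\begin{proof}
By a cell we mean an interval obtained from $P$ by repeated bisection. It suffices to prove the estimate relative to a cell $P_0$ with $r^{1/300} \le |P_0| < 2r^{1/300}$. For $j \le n$, let $V_j$ be the value of $V_{\omega_0 \cdots \omega_{j-1}}$ at the midpoint of $P_0$. Since $n|P_0| \to 0$ as $r \to 0$, (ii) shows that this function stays in $[V_j/2, 2V_j]$ on $P_0$. By (i), $V_j \ge r^{0.995}$. Choose cell lengths $\ell_j$ with
$$
\frac{r}{4MV_j} < \ell_j \le \frac{r}{2MV_j}.
$$
Then $\ell_0 < \cdots < \ell_n \le |P_0|$ and $\ell_j \le 2M\varepsilon \ell_{j+1}$. Let $R_j$ be the union of the cells of length $\ell_j$ in $P_0$ that contain a parameter for which $j$ is resonant. We claim that
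\begin{equation}\label{e.conditional}
|R_j \cap J| \le \delta^{8.8} |J| \quad \text{for every cell $J \subset P_0$ of length $\ell_{j+1}$.}
\end{equation}

For $\tilde\omega \in \Omega_j(\omega)$, the function $\xi_{\tilde\omega}$ is monotone on $P_0$, with speed between $V_j/(2M)$ and $2MV_j$. It therefore varies by at most $r$ on a cell of length $\ell_j$, and by at most $Mr/\varepsilon$ on $J$. By \eqref{e.sparse} and $\eta \ge \varepsilon$, it comes within $4r$ of at most $C\eta/\varepsilon$ points of $\E_r$ as $p$ runs through $J$. Hence
\begin{equation}\label{e.time}
|\{ p \in J : \dist(\xi_{\tilde\omega}(p),\E_r) \le 4r \}| \le \frac{C\eta}{\varepsilon} \, \frac{r}{V_j} \le C\eta|J|.
\end{equation}
Let $G$ be the set of $\tilde\omega \in \Omega_j(\omega)$ for which the set in \eqref{e.time} is non-empty, and let
$$
f(p) = \mu \{ \tilde\omega \in \Omega_j(\omega) : \dist(\xi_{\tilde\omega}(p),\E_r) \le 4r \}.
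$$
Then $\int_J f \le C\eta|J|\mu(G)$. For $\tilde\omega \in G$ and every $p \in J$, we have $\dist(\xi_{\tilde\omega}(p),K) \le 4r + Mr/\varepsilon \le Lr/2$. By the definition of resonance, $f > \beta\mu(G)$ on $R_j \cap J$. If $\mu(G) = 0$, then $f$ vanishes on $J$ and $R_j \cap J$ is null. Otherwise Markov's inequality gives $|R_j \cap J| \le C\eta\beta^{-1}|J|$. This proves \eqref{e.conditional}.

For $j' > j$, the set $R_{j'}$ is a union of cells of length $\ell_{j+1}$. Applying \eqref{e.conditional} in order of decreasing $j$, we find that the intersection of any $m$ of the sets $R_j$ has measure at most $\delta^{8.8m}|P_0|$. Now sum over the at most $2^n$ sets of levels with $m \ge 0.95n$.
\end{proof}

We return to the two families in Theorem~\ref{t.interior}. The corresponding values of $n$ are $n_1 = \lfloor 0.099T \rfloor$ and $n_2 = \lfloor 0.033T \rfloor$. For $t \in \R$, let
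$$
\xi(\omega,\sigma) = t - y_\omega(p) - z_\sigma(q).
$$

\begin{lemma}\label{l.loss}
For almost every $(p,q)$, all sufficiently small $r \in 2^{\Z}$ have the following property. For every $t \in \R$,
$$
\nu \{ r/2 < \dist(\xi,K) \le r \} \le 2\beta \, \nu \{ \dist(\xi,K) \le Lr \} + 2 \cdot 2^{-n_2/20}.
$$
\end{lemma}

\begin{proof}
Let $\hat\omega$ be obtained from $\omega$ by keeping the first $\lceil T \rceil$ letters and replacing the others by zeros. By (i) and (iii), $|y_\omega - y_{\hat\omega}| \le r$ and $|z_\sigma - z_{\hat\sigma}| \le r$. Exclude $(p,q)$ at scale $r$ if there are $\hat\omega$, $\hat\sigma$, and $x \in r\Z$ with $\dist(x,K) \le 1$ such that $(x,\hat\omega,p)$ and $(x,\hat\sigma,q)$ are both $r$-bad, for the first and the second family respectively. By Lemma~\ref{l.oneparameter}, the excluded set has measure
$$
O\left( r^{-1} \, 4^T \, 2^{n_1+n_2} \, \delta^{8.36(n_1+n_2)} \right) = O\left( 8^T r^{0.1} \right) = O(r^{0.05}),
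$$
because $8.36 \cdot 0.132 > 1.1$. By the Borel-Cantelli lemma, almost every $(p,q)$ is excluded at only finitely many small dyadic scales.

Suppose that $(p,q)$ is not excluded at scale $r$, and let $t$ be arbitrary. Put
$$
A = \{ \dist(\xi,K) \le Lr \}, \qquad B = \{ \dist(\xi,\E_r) \le r \}.
$$
A point whose distance from $K$ exceeds $r/2$ lies in a gap of length greater than $r$. It is therefore enough to bound $\nu(B)$.

Consider the slices $[w] \times \{\sigma\}$ with $|w| \le n_1$ and $\{\omega\} \times [w]$ with $|w| \le n_2$, each equipped with $\mu$. Call a slice \emph{light} if its intersection with $B$ has at most $\beta$ times the measure of its intersection with $A$. Let $B'$ be what remains of $B$ after all light slices are removed. The maximal light slices of a given direction are disjoint, so Fubini's theorem gives
\begin{equation}\label{e.light}
\nu(B \setminus B') \le 2\beta\nu(A).
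\end{equation}

Say that $(\omega,\sigma) \in B'$ \emph{branches horizontally} at $j < n_1$ if the slice $\Omega_j(\omega) \times \{\sigma\}$ meets $B'$ in positive measure. Vertical branching at $j < n_2$ is defined in the same way. Choose $x \in r\Z$ within $r$ of $\xi(\omega,\sigma)$. Then $\Omega_j(\hat\omega) = \Omega_j(\omega)$ and
$$
|x + y_{\hat\omega}(p) - y_{\tilde\omega}(p) - \xi(\tilde\omega,\sigma)| \le 2r \quad \text{for all } \tilde\omega.
$$
A slice that meets $B'$ is not light. Hence every level of horizontal branching is resonant for $(x,\hat\omega,p)$. Likewise, every level of vertical branching is resonant for $(x,\hat\sigma,q)$, with the same $x$. Since $(p,q)$ is not excluded, each point of $B'$ has fewer than $0.95n_1$ horizontal or fewer than $0.95n_2$ vertical branchings.

For a non-empty set $W \subset \{0,1\}^n$, let $b(w)$ be the number of prefixes of $w \in W$ both of whose one-letter extensions are prefixes of words in $W$. Induction on $n$ gives $\sum_{w \in W} 2^{-b(w)} = 1$. So at most $2^{0.95n}$ words have $b(w) < 0.95n$. Apply this, in each horizontal or vertical section of $B'$, to the words whose cylinders meet the section in positive measure. We obtain $\nu(B') \le 2^{-n_1/20} + 2^{-n_2/20}$. Together with \eqref{e.light}, this proves the lemma.
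\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.interior}]
Take $\delta$ so small that $2k\beta$ and $k\eta$ are at most $10^{-3}$. Fix $(p,q)$ as in Lemma~\ref{l.loss} and let
$$
b_i(t) = \nu \{ \dist(\xi,K) \le L^{-i} \}.
$$
If $r \le L^{-i}$, then $T \ge 31i$ and $n_2 \ge i$. We sum Lemma~\ref{l.loss} over the $k$ dyadic scales in $(L^{-i-1},L^{-i}]$ and use $2^{-1/20} < 0.97$. For all large $i$ and all $t$, this gives
\begin{equation}\label{e.recursion}
b_{i+1}(t) \ge b_i(t) - 10^{-3} \left( b_{i-1}(t) + 0.97^i \right).
\end{equation}
Suppose that for one such $i$,
\begin{equation}\label{e.start}
b_i(t) \ge \max \left( \tfrac12 b_{i-1}(t), \, 0.97^i \right).
\end{equation}
Then \eqref{e.recursion} gives $b_{i+1}(t) \ge 0.997\, b_i(t)$, so \eqref{e.start} holds for $i+1$ as well. Thus all $b_i(t)$ are positive, and by compactness $t$ belongs to the sum.

It remains to find an interval of $t$ on which \eqref{e.start} holds. Let $N_r$ be the closed $r$-neighborhood of $K$. If there are $m$ intervals in Lemma~\ref{l.thick}(b), then they all lie in $N_{r/2}$, so that $|N_r| \ge mr/\eta$ and $|N_r \setminus N_{r/2}| \le mr$. Hence $|N_{r/2}| \ge (1-\eta)|N_r|$. The numbers
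$$
v_i = \int_\R b_i(t) \, dt = |N_{L^{-i}}|
$$
therefore satisfy $v_{i+1} \ge 0.999\, v_i$ for large $i$. It follows that $v_{i+1} - \frac12 v_{i-2} \ge c \cdot 0.999^i$ for large $i$, with some $c > 0$. The functions $b_i$, $i \ge 0$, are supported in a fixed bounded interval. So for every large $i$ there is $t_0$ with
$$
b_{i+1}(t_0) \ge \tfrac12 b_{i-2}(t_0) + 0.97^i.
$$
If $|t - t_0| \le L^{-i-1}$, then $b_i(t) \ge b_{i+1}(t_0)$ and $b_{i-1}(t) \le b_{i-2}(t_0)$, and \eqref{e.start} follows.
\end{proof}

\section{Accumulation of Gaps}\label{sec:4}

Next, we give a condition under which the gaps of one summand remain visible near every edge of the sum.

\begin{prop}\label{p.gaps}
Let $K_1, \ldots, K_d$ be Cantor sets whose sum $S$ is the closure of its interior. Assume that for some $\kappa > 0$:
\begin{itemize}
\item[{\rm (a)}] $K_1$ is $\kappa$-porous.
\item[{\rm (b)}] For any left edges $e_i$ of $K_i$, $2 \le i \le d$, there are arbitrarily small $r > 0$ such that $K_i \cap (e_i + \kappa r/d, e_i + r] = \emptyset$ for all $2 \le i \le d$.
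\item[{\rm (c)}] Distinct $d$-tuples $(e_1,\ldots,e_d)$ of left edges have distinct sums.
\end{itemize}
Assume also the mirror images of {\rm (b)} and {\rm (c)} for right edges. Then $S$ is a Cantorval.
\end{prop}

\begin{proof}
By symmetry, it suffices to consider a left edge $x$ of $S$. In any representation $x = e_1 + \cdots + e_d$ with $e_i \in K_i$, each $e_i$ is a left edge, so by (c) the representation is unique. By compactness, the summands in any representation of a point close to $x$ are close to the $e_i$, and hence are not smaller than the $e_i$. Thus for small $r$, every point of $S \cap [x,x+r]$ has the form $x + u_1 + \cdots + u_d$ with $e_i + u_i \in K_i$ and $0 \le u_i \le r$.

Take $r$ as in (b). Then $u_2 + \cdots + u_d \le (d-1)\kappa r/d$. By (a), there is an interval $(s,s+\kappa r) \subset [0,r]$ that contains no possible value of $u_1$. Consequently
$$
\left( x + s + \tfrac{d-1}{d}\kappa r, \; x + s + \kappa r \right) \cap S = \emptyset.
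$$
As $S$ has no isolated points, both $S$ and its complement accumulate at $x$ from the right. Hence so do the gaps of $S$.
\end{proof}

\section{The Spectrum for Large Values of the Fricke-Vogt Invariant}\label{sec:5}

In this section we introduce the one-dimensional operators and show that at large coupling their spectra have the structure required in Sections~\ref{sec:3} and~\ref{sec:4}.

Fix an integer $a \ge 1$ and let $\alpha = [0;a,a,\ldots]$. For $\lambda > 0$ and $\theta \in \R/\Z$, consider the operator
$$
[H_{\lambda,a,\theta}\psi](n) = \psi(n+1) + \psi(n-1) + \lambda \chi_{[1-\alpha,1)}(n\alpha + \theta \bmod 1) \psi(n)
$$
in $\ell^2(\Z)$. Its spectrum $\Sigma_{\lambda,a}$ is a Cantor set that does not depend on $\theta$ \cite{BIST}. The case $a = 1$ is the Fibonacci Hamiltonian, and we write $\Sigma_\lambda = \Sigma_{\lambda,1}$. Define
$$
M_{-1} = \begin{pmatrix} 1 & -\lambda \\ 0 & 1 \end{pmatrix}, \qquad M_0 = \begin{pmatrix} E & -1 \\ 1 & 0 \end{pmatrix}, \qquad M_{k+1} = M_{k-1}M_k^a,
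$$
and the polynomials $x_k = \tr M_k$ and $t_{k,p} = \tr (M_{k-1}M_k^p)$ in $E$ and $\lambda$. They satisfy
\begin{gather}
t_{k,p+1} = x_k t_{k,p} - t_{k,p-1}, \label{e.rec} \\
t_{k,0} = x_{k-1}, \quad t_{k,a} = x_{k+1}, \quad t_{k,a \pm 1} = t_{k+1,\pm 1}, \label{e.shift} \\
x_k^2 + t_{k,p}^2 + t_{k,p+1}^2 - x_k t_{k,p} t_{k,p+1} - 4 = \lambda^2. \label{e.fv}
\end{gather}
In the normalization of \cite{DFG14}, \eqref{e.fv} says that the Fricke-Vogt invariant equals $\lambda^2/4$. Moreover,
\begin{equation}\label{e.spectrum}
\Sigma_{\lambda,a} = \{ E \in \R : \min(|x_k|,|x_{k+1}|) \le 2 \text{ for all } k \ge 0 \}.
\end{equation}
For these facts, see \cite{BIST} or \cite[Section~2]{LQW}.

Let $S_0 = 0$, $S_1 = 1$, and $S_{m+1}(u) = uS_m(u) - S_{m-1}(u)$. The polynomial $S_m$ has the $m-1$ simple zeros $2\cos(j\pi/m)$, and $S_m = \pm 1$ at the zeros of $S_{m+1}$. From \eqref{e.rec} we get
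\begin{equation}\label{e.cheb}
t_{k,p+m} = S_m(x_k) t_{k,p+1} - S_{m-1}(x_k) t_{k,p}.
\end{equation}
Also by \eqref{e.rec}, the sequence $p \mapsto |t_{k,p}|$ is convex if $|x_k| \ge 2$, even for complex $E$ and $\lambda$.

\subsection{Holomorphic Charts}

The combinatorial structure described next is that of the generating bands of Raymond \cite{R} and Liu and Wen; compare \cite{LQW}. We derive it in a form that gives control of the dependence on $\lambda$. Let $\D = \{ |u| < 4 \}$ and $\Lambda = \{ \operatorname{Re} \lambda > \lambda_* \}$, where $\lambda_*$ is large. In this section $\lambda_*$ and all constants, including those implied by $O$ and $\asymp$, depend only on $a$. All holomorphic functions will be real for real arguments.

We will use the following consequence of Rouch\'e's theorem and Cauchy's estimate. Let $R$ be one of $S_1,\ldots,S_{a+2}$, let $s \ge 1$ be an integer, and let
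$$
F(u,\lambda) = \pm\lambda^s \left( R(u) + O(1/\lambda) \right)
$$
be holomorphic on $\D \times \Lambda$. For $v \in \D$, the equation $F(u,\lambda) = v$ has one solution $u = g(v,\lambda)$ near each zero $\zeta$ of $R$, and no other solutions with $|u| \le 3$. These \emph{inverse branches} are holomorphic, injective in $v$, and satisfy
\begin{equation}\label{e.branch}
g = \zeta + O(1/\lambda), \qquad \partial_v g = \pm \frac{1 + O(1/\lambda)}{\lambda^s R'(\zeta)}.
\end{equation}
In particular, $|g| < 2$ and $|\partial_v g| \le 1/2$. Compositions below are taken in the first variable.

\begin{defi}
A chart of order $k$ and type $m \in \{a,a+1\}$ is a holomorphic map $\Phi : \D \times \Lambda \to \C$, injective in $u$, such that $x_k = u$ and $|t_{k,a-m}| \le 2$ at $E = \Phi(u,\lambda)$. For real $\lambda$, its band is $\Phi([-2,2],\lambda)$ and its size is $D_\Phi = |\partial_u \Phi(0,\lambda)|$.
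\end{defi}

By the Koebe distortion theorem,
\begin{equation}\label{e.koebe}
|\Phi(u,\lambda) - \Phi(\tilde u,\lambda)| \asymp D_\Phi |u - \tilde u| \quad \text{for } |u|, |\tilde u| \le 3.
\end{equation}

\begin{prop}\label{p.tree}
There are two trees of charts with the following properties. A chart $\Phi$ of order $k$ and type $m$ has
\begin{itemize}
\item one child of the first kind for each zero $\zeta$ of $S_m$, with order $k+1$, type $a$, and size $\asymp \lambda^{-1}D_\Phi$;
\item one child of the second kind for each zero $\zeta$ of $S_{m+1}$, with order $k+2$, type $a+1$, and size $\asymp \lambda^{-a}D_\Phi$.
\end{itemize}
Each child has the form $\Phi \circ g$ with $g = \zeta + O(1/\lambda)$. For real $\lambda > \lambda_*$, the bands of the children are disjoint subsets of the band of $\Phi$, and they cover its intersection with $\Sigma_{\lambda,a}$. The bands of the two roots cover $\Sigma_{\lambda,a}$, and the bands along any infinite path shrink to a point of $\Sigma_{\lambda,a}$.

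If $a = 1$, the roots are $u$ and $\lambda + u$, of types $1$ and $2$, and each $g$ is an inverse branch with $s = 1$.
\end{prop}

\begin{proof}
Evaluate all traces at $E = \Phi(u,\lambda)$. By \eqref{e.fv}, $t_{k,a-m+1} = \pm\lambda + O(1)$, with a constant sign. Thus \eqref{e.cheb} and \eqref{e.shift} give
$$
x_{k+1} = \pm\lambda \left( S_m(u) + O(1/\lambda) \right), \qquad t_{k+1,1} = \pm\lambda \left( S_{m+1}(u) + O(1/\lambda) \right).
$$
The children of the first kind are the maps $\Phi \circ g$, where $g$ is an inverse branch of $x_{k+1}$. They have type $a$, since $|t_{k+1,0}| = |g| < 2$.

Now let $g$ be an inverse branch of $t_{k+1,1}$ and put $\Psi = \Phi \circ g$. At $E = \Psi(v,\lambda)$ we have
\begin{equation}\label{e.half}
|t_{k+1,0}| \le 2, \qquad t_{k+1,1} = v, \qquad x_{k+1} = \pm\lambda + O(1).
\end{equation}
If $a = 1$, then $\Psi$ is a chart of order $k+2$ and type $2$ by \eqref{e.shift}. If $a \ge 2$, then \eqref{e.cheb} gives $x_{k+2} = t_{k+1,a} = \pm\lambda^{a-1}(v + O(1/\lambda))$, and we compose $\Psi$ with the inverse branch of this function. After this substitution, $|t_{k+1,p}| \le 4$ for $0 \le p \le a$ by convexity. Then \eqref{e.rec} gives $|t_{k+2,-1}| = |t_{k+1,a-1}| \le 8/|x_{k+1}| \le 2$, so we have a chart of type $a+1$. These are the children of the second kind. The claims about sizes follow from \eqref{e.branch} and \eqref{e.koebe}. The bands are disjoint because $S_m$ and $S_{m+1}$ have no common zeros.

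Let $E \in \Sigma_{\lambda,a}$ lie in the band of $\Phi$. If $|x_{k+1}| \le 2$, it lies in the band of a child of the first kind. Otherwise $|x_{k+2}| \le 2$ by \eqref{e.spectrum}, so $|t_{k+1,1}| \le 2$ by convexity, and $E$ lies in the band of a child of the second kind.

The first root is $\Phi = u$, of order $0$ and type $a$. The map $\Psi = \lambda + v$ satisfies \eqref{e.half} with $k = -1$, and the construction above turns it into the second root, of order $1$ and type $a+1$. The covering argument just given applies to the two roots. Finally, the order increases by one or two at each step of a path. So the limit point of the path belongs to $\Sigma_{\lambda,a}$ by \eqref{e.spectrum}.
\end{proof}

\subsection{Edges and Subsets of the Spectrum}

We draw three conclusions.

\begin{coro}\label{c.edge}
Let $\lambda > \lambda_*$ and let $e$ be a left edge of $\Sigma_{\lambda,a}$. There are numbers $D_n > 0$ such that for all large $n$,
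$$
D_{n+1} \asymp \lambda^{-a} D_n \quad \text{and} \quad \Sigma_{\lambda,a} \cap (e + CD_{n+1}, \, e + D_n/C] = \emptyset.
$$
The mirror image of this statement holds for right edges.
\end{coro}

\begin{proof}
Let $(\Phi_n)$ be a path with limit $e$, and let $D_n$ be the size of $\Phi_n$. Every band meets the spectrum. Hence for large $n$, $\Phi_{n+1}$ is the child of $\Phi_n$ with the leftmost band. The two extreme zeros of $S_mS_{m+1}$ are zeros of $S_{m+1}$, so this child is of the second kind. Its band has length $O(D_{n+1})$. By \eqref{e.koebe}, the neighborhood of $e$ of radius $D_n/C$ lies in the band of $\Phi_n$ and misses the bands of the other children.
\end{proof}

\begin{coro}\label{c.family}
Let $a = 1$. There is an absolute constant $M$ such that for all small $\varepsilon$, every chart $\Phi$ of type $2$ in the trees, other than the root, gives rise to an $(\varepsilon,M)$-family $\{y_\omega\}$ in the parameter $p = \log\lambda$, $\lambda \in [1/\varepsilon,2/\varepsilon]$. Its values lie in $\Sigma_\lambda$ and in the band of $\Phi$.
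\end{coro}

\begin{proof}
A chart of type $2$ has two children of type $2$, corresponding to $\zeta = \pm 1$. This gives a binary tree of charts $\Phi_w$ below $\Phi$. Let $y_\omega(\lambda)$ be the limit of $\Phi_w(0,\lambda)$ along the prefixes $w$ of $\omega$. The convergence is uniform, so $y_\omega$ is holomorphic on $\Lambda$.

The chart $\Phi_w$ is a root composed with $s_w = s_\emptyset + |w|$ inverse branches, where $s_\emptyset \ge 1$. Since $\D$ is convex, the difference quotients of each branch obey the same asymptotics \eqref{e.branch} as its derivative. If $w$ is the longest common prefix of $\omega$ and $\tilde\omega$, then $y_\omega - y_{\tilde\omega} = \Phi_w(u,\lambda) - \Phi_w(\tilde u,\lambda)$, where $u$ and $\tilde u$ are holomorphic in $\lambda$ and $u - \tilde u = \pm 2 + O(1/\lambda)$. Therefore each of the functions $y_\omega - y_{\tilde\omega}$ and $\partial_u \Phi_w(0,\cdot)$ has the form
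$$
\text{const} \cdot \lambda^{-s_w} e^{h(\lambda)}, \qquad \text{$h$ holomorphic on $\Lambda$}, \quad |h(\lambda)| \le Cs_w/|\lambda|.
$$
By Cauchy's estimate, for real $\lambda > 2\lambda_*$ its logarithmic derivative with respect to $p$ is $-s_w(1 + O(1/\lambda))$. In view of \eqref{e.koebe}, Definition~\ref{d.family} is satisfied with $V_w = s_w D_{\Phi_w}$.
\end{proof}

\begin{coro}\label{c.bulk}
Let $a \ge 3$ and $\lambda > \lambda_*$. Every open set that meets $\Sigma_{\lambda,a}$ contains a $(C\lambda)^{-1}$-thick Cantor subset of $\Sigma_{\lambda,a}$.
\end{coro}

\begin{proof}
Start from a chart whose band lies in the open set. Every chart has at least $a - 1 \ge 2$ children of the first kind. Keep two of them at each step, and let $Y$ be the resulting Cantor set. By \eqref{e.koebe}, the part of $Y$ in the band of a retained chart $\Phi$ has diameter $\asymp D_\Phi$. It consists of two parts of diameter $\asymp D_\Phi/\lambda$, separated by a gap of length $O(D_\Phi)$. Listing these gaps generation by generation gives the required presentation.
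\end{proof}

\section{Separable Operators With Cantorval Spectrum}\label{sec:6}

In this section we prove our main results. We consider the Schr\"odinger operator
$$
H = \sum_{i=1}^d 1 \otimes \cdots \otimes H_{\lambda_i,a_i,\theta_i} \otimes \cdots \otimes 1
$$
in $\ell^2(\Z^d)$. For all phases $\theta_i$, its spectrum is $\Sigma_{\lambda_1,a_1} + \cdots + \Sigma_{\lambda_d,a_d}$.

\subsection{Small Invariant and the Motion of the Edges}

The first factor will always be a weakly coupled Fibonacci Hamiltonian. By \cite[Theorem~1.2]{DG}, for small $\lambda$ the set $\Sigma_\lambda$ has a presentation in which all ratios of a bridge to its gap are at least $c/\lambda$, and one in which all of them are at most $C/\lambda$. With Lemma~\ref{l.porous}, this gives the following.

\begin{prop}\label{p.weak}
There is $c_0 > 0$ such that for all small $\lambda > 0$, the set $\Sigma_\lambda$ is $(c_0/\lambda)$-thick and $(c_0\lambda)$-porous.
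\end{prop}

To verify condition (c) of Proposition~\ref{p.gaps}, we follow the edges as $\lambda$ varies. Let $\alpha = (\sqrt5 - 1)/2$. For every $\lambda > 0$, all gaps of $\Sigma_\lambda$ allowed by gap labeling are open \cite[Theorem~1.3]{DGY}. Thus the left edges can be listed as $e_j(\lambda)$, $j \in \Z$, where the integrated density of states at $e_j(\lambda)$ is the fractional part of $j\alpha$. The right edges are listed in the same way, with the value $1$ for $j = 0$.

These functions are real analytic on $(0,\infty)$. Indeed, the bounded orbits of the Fibonacci trace map on the surface \eqref{e.fv} form a locally maximal transitive hyperbolic set \cite{Can}. The spectrum is the intersection of its stable lamination with the line of initial conditions, and this intersection is transversal for all $\lambda > 0$ \cite[Theorem~1.5]{DGY}. Edges correspond to boundary leaves, which are stable manifolds of periodic points \cite[Appendix~2]{PT} and remain boundary leaves under continuation. Such manifolds depend analytically on $\lambda$, so the implicit function theorem applies; compare \cite[Section~3.1]{DG}.

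\begin{lemma}\label{l.nonconstant}
The difference of two distinct left edges of $\Sigma_\lambda$, or of two distinct right edges, takes each real value for at most countably many $\lambda > 0$.
\end{lemma}

\begin{proof}
By analyticity, it suffices to rule out $e_j - e_l \equiv c$ for $j \ne l$. Here $c \ne 0$, since the edges are distinct. By Proposition~\ref{p.tree}, $\Sigma_\lambda$ lies within $O(1/\lambda)$ of $\{0,\lambda-1,\lambda,\lambda+1\}$. Letting $\lambda \to \infty$, we see that $c$ is an integer.

The potential has norm $\lambda$. So as $\lambda \to 0$, a point of the spectrum at which the integrated density of states equals $t$ converges to $-2\cos\pi t$. With $\rho = e^{i\pi\alpha}$, we get
$$
c = \pm(\rho^j + \rho^{-j}) \pm (\rho^l + \rho^{-l})
$$
for some choice of the two signs. By the Gelfond-Schneider theorem, $\rho$ is transcendental, so this is an identity of Laurent polynomials. Since $j$ and $l$ are not both zero, we must have $l = -j$ and the two terms must cancel. Then $c = 0$, a contradiction.
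\end{proof}

\subsection{The Fibonacci Hamiltonian in Dimension Three and Higher}

For $i \ge 2$, let $\gamma_i = 10 \cdot 3^{i-2}$.

\begin{theorem}\label{t.main}
Let $d \ge 3$ and let $\delta > 0$ be sufficiently small. For every $\lambda_1 \in [\delta^9,2\delta^9]$ and Lebesgue almost every
$$
(\lambda_2,\ldots,\lambda_d) \in \prod_{i=2}^d \, [\delta^{-\gamma_i}, 2\delta^{-\gamma_i}],
$$
the spectrum $\Sigma_{\lambda_1} + \cdots + \Sigma_{\lambda_d}$ of the Fibonacci Hamiltonian on $\Z^d$ is a Cantorval.
\end{theorem}

\begin{proof}
Fix $\lambda_1$. We first show that the sum is the closure of its interior. By Proposition~\ref{p.weak} and Lemma~\ref{l.thick}(a), there is a countable collection of $(c_0\delta^{-9}/2)$-thick Cantor subsets $K \subset \Sigma_{\lambda_1}$ such that every open set meeting $\Sigma_{\lambda_1}$ contains one of them. For $\lambda > \lambda_*$, every open set meeting $\Sigma_\lambda$ contains the band of a non-root chart of type $2$, because every chart has a child of this type. There are countably many charts. For each $K$ and each pair of such charts, apply Corollary~\ref{c.family} with $\varepsilon = \delta^{10}$ and $\varepsilon = \delta^{30}$, and then Theorem~\ref{t.interior}. The constant $M$, and hence the required smallness of $\delta$, is the same in all cases. It follows that for almost every $(\lambda_2,\lambda_3)$, the interior of $\Sigma_{\lambda_1} + \Sigma_{\lambda_2} + \Sigma_{\lambda_3}$ is dense in this set. This property is preserved when further summands are added.

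We now check the hypotheses of Proposition~\ref{p.gaps} with $\kappa = c_0\delta^9$. Condition (a) follows from Proposition~\ref{p.weak}.

For (c), fix two distinct $d$-tuples of indices of edges. If they differ only in the first entry, the corresponding sums are distinct. If they differ in an entry $i \ge 2$, then by Lemma~\ref{l.nonconstant} the sums agree for at most countably many $\lambda_i$ when the other coupling constants are fixed. By Fubini's theorem and countability, (c) holds almost everywhere.

For (b), fix left edges $e_i$ of $\Sigma_{\lambda_i}$ for $i \ge 2$. Write the numbers given by Corollary~\ref{c.edge} at $e_i$ as $\delta^{T_{i,n}}$. If $\delta$ is small, then for all large $n$,
$$
|T_{i,n+1} - T_{i,n} - \gamma_i| \le 0.1,
$$
and $\Sigma_{\lambda_i} \cap (e_i + \kappa r/d, e_i + r]$ is empty whenever $r = \delta^T$ with
$$
T \in J_{i,n} := [T_{i,n} + 0.1, \; T_{i,n+1} - 9.1].
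$$
We have $|J_{i,n}| \ge \gamma_i - 9.3 > 0$. Any interval of length $2\gamma_i + 0.2$ that lies sufficiently far to the right contains some $J_{i,n}$. Since
$$
|J_{i+1,n}| \ge 3\gamma_i - 9.3 > 2\gamma_i + 0.2,
$$
we can start from any $J_{d,n}$ with $n$ large and find nested intervals, one for each $i = d, d-1, \ldots, 2$. Any $T$ in the last one gives a value of $r$ as in (b). Right edges are treated in the same way.
\end{proof}

\subsection{Two-Dimensional Examples}

When $a \ge 3$, the spectrum $\Sigma_{\lambda,a}$ contracts at the rate $\lambda^{-a}$ at its edges, but contains subsets of thickness of order $\lambda^{-1}$ everywhere. This leaves room for a Cantorval with only two summands.

\begin{theorem}\label{t.plane}
For every $a \ge 3$, there is $C_a$ with the following property. For every $\lambda_2 \ge C_a^2$ and all but countably many
$$
\lambda_1 \in \left[ C_a \lambda_2^{-a}, \; C_a^{-1}\lambda_2^{-1} \right],
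$$
the spectrum $\Sigma_{\lambda_1} + \Sigma_{\lambda_2,a}$ is a Cantorval.
\end{theorem}

\begin{proof}
The upper bound on $\lambda_1$ ensures that the product of the thicknesses in Proposition~\ref{p.weak} and Corollary~\ref{c.bulk} exceeds one. By Lemma~\ref{l.thick}(a) and (c), the sum is the closure of its interior. Apply Proposition~\ref{p.gaps} with $\kappa = c_0\lambda_1$. Condition (a) is Proposition~\ref{p.weak}. For (b), take $r = D_n/C$ in Corollary~\ref{c.edge}; the lower bound on $\lambda_1$ gives $CD_{n+1} \le \kappa r/2$. Finally, the differences of edges of $\Sigma_{\lambda_2,a}$ form a countable set. By Lemma~\ref{l.nonconstant}, (c) fails for at most countably many $\lambda_1$.
\end{proof}

Neither argument reaches the square Fibonacci Hamiltonian. For $a = 1$, Proposition~\ref{p.gaps} requires $\lambda_1\lambda_2$ to be large. The gap lemma, and likewise the exclusion of Section~\ref{sec:3} with a single parameter, requires this product to be small. On the other hand, our verification of (a)--(c) in the last proof did not use $a \ge 3$. The conjecture in \cite{A} would therefore follow from a positive answer to the following question.

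\begin{quest}
Given $R > 0$, is there a set of pairs $(\lambda_1,\lambda_2)$ of positive measure, with $\lambda_1 < 1/R$ and $\lambda_1\lambda_2 > R$, for which $\Sigma_{\lambda_1} + \Sigma_{\lambda_2}$ is the closure of its interior?
\end{quest}

\end{document}
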